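\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\calA{\mathcal{A}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{hypothesis}{Planted Hopcroft hypothesis}

\title{A Tight Conditional Lower Bound for Half-plane Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.5in}

\begin{abstract}
Given $n$ points and $n$ half-planes in the plane, the half-plane coverage problem asks for the fewest half-planes whose union contains all the points. The best published algorithm takes roughly $n^{4/3}$ time, although the companion hitting set problem can be solved in $O(n\log n)$ time. We show that the exponent $4/3$ is optimal on the real RAM, unless one incidence planted among $n$ random points and $n$ random lines can be found in $O(n^{4/3-\delta})$ time for some $\delta>0$. The bound holds for randomized algorithms with tests of arbitrary algebraic degree, and for every approximation ratio below $3/2$. We also prove an unconditional $\Omega(n^{4/3})$ bound when the bounding lines are replaced by pseudo-lines given by an oracle. Both proofs are elementary.
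\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of at most $n$ points and $H$ a set of at most $n$ closed half-planes in the plane. A {\em cover} is a subset of $H$ whose union contains $P$, and the {\em half-plane coverage problem} is to find a cover of minimum size.

Har-Peled and Lee~\cite{HL} solved the problem in $O(n^5)$ time. This was lowered to $O(n^4\log n)$ by Pedersen and Wang~\cite{PW}, to $n^{10/3}2^{O(\log^*n)}$ by Liu and Wang~\cite{LW23}, and to $O(n^{4/3}\log^{5/3}n\log^{O(1)}\log n)$ by Wang and Xue~\cite{WX}. The last paper also gives an $\Omega(n\log n)$ lower bound, and suggests that $\Omega(n^{4/3})$ may hold, at least in a restricted model. Later, Liu and Wang~\cite{LW25} obtained an optimal $O(n\log n)$ time algorithm for the half-plane {\em hitting set} problem, where one selects points instead of half-planes. They closed by asking whether their techniques can handle coverage too.

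In this paper, we show that any polynomial improvement for coverage would break the $n^{4/3}$ barrier for Hopcroft's problem on random inputs. {\em Hopcroft's problem} is to find an incidence among $n$ points and $n$ lines. In its {\em planted} version, the points and lines are uniformly random, except that one point is placed on one line. Our results are as follows.

\begin{enumerate}
\item Every $O(n^c)$ time real RAM algorithm for half-plane coverage, with $c>1$, yields an $O(n^c\log n)$ time algorithm for the planted Hopcroft problem (Theorem~\ref{theo:main}). So if the planted problem needs $n^{4/3-o(1)}$ time, then the algorithm of Wang and Xue is optimal up to an $n^{o(1)}$ factor, and covering by half-planes is polynomially harder than hitting them.

\item The same holds for every algorithm with approximation ratio below $3/2$. This threshold is sharp. Indeed, the algorithm of~\cite{WX} takes $O(n\log n)$ time except when it looks for a cover of size two while holding one of size three, and skipping that step gives ratio $3/2$.

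\item If the half-planes are bounded by pseudo-lines, accessed by evaluation and intersection queries, then $\Omega(n^{4/3})$ queries are necessary (Theorem~\ref{theo:pseudo}). This needs no hypothesis.
\end{enumerate}

The first two bounds have two limitations. They rest on an average-case hypothesis, which we do not derive from the worst-case hardness of Hopcroft's problem. They also concern the real RAM, and say nothing about inputs with short integer coordinates.

\paragraph{Related work.}
Chan and Zheng~\cite{CZ} solved Hopcroft's problem in $O(n^{4/3})$ time. Erickson~\cite{E96} proved a matching bound for the class of partitioning algorithms, and studied reductions among many geometric problems with running times near $n^{4/3}$~\cite{E95}. Random points are a classical source of hard instances in this area, for example in Chazelle's semigroup lower bound for range searching~\cite{Ch}. Chan, He, and Yu~\cite{CHY} gave conditional lower bounds for other geometric set cover problems with solutions of constant size, such as covering by three boxes. Hypotheses of this kind can fail: Alman and Vassilevska Williams~\cite{AV} recently refuted those for 3SUM and all-pairs shortest paths. We know of no comparable progress on Hopcroft's problem in the plane, even for random inputs.

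\paragraph{Our approach.}
Two half-planes that face away from each other leave a strip uncovered. With a few extra points, coverage can therefore decide whether one of $n$ thin strips is empty. The difficulty lies in the quantifiers. This tests whether {\em every} line has a point on it, while Hopcroft's problem asks whether {\em some} line does.

We put a random {\em decoy} point on each line, so that no strip is empty. The output of the coverage algorithm is now known in advance, and we use its computation instead. The planted line carries two points, and they are interchangeable from the algorithm's point of view. We prove that if the strips are extremely thin, then some value tested by the algorithm is highly sensitive to the position of one of these two points. In contrast, no tested value is sensitive to points that lie on no line. To locate the planted point, we move subsets of the points slightly and repeat the recorded arithmetic.

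Several ingredients are borrowed. The idea that an algorithm cannot know which of two solutions its caller already holds is familiar from Rabin's reduction of factoring to modular square roots~\cite{Ra}. Infinitesimal perturbations are common in adversary arguments~\cite{E99}. Repeated squaring is a standard substitute for generic numbers in algebraic complexity~\cite{BCSS}, and the test polynomials on a computation path have been used to relate decision to computation~\cite{Bu}.

\paragraph{Outline.}
Section~\ref{sec:pre} states the model and the hypothesis. Section~\ref{sec:strip} relates coverage to empty strips, and Section~\ref{sec:algo} proves the main theorem. Pseudo-lines are treated in Section~\ref{sec:pseudo}.

\section{Preliminaries}
\label{sec:pre}

Our {\em real RAM} adds, subtracts, multiplies, divides, and compares real numbers in unit time. It can also draw a uniformly random number from $[0,1]$. It has integer registers of $O(\log n)$ bits for addressing, and the constants in its program are integers. An integer may be copied to a real register but, as usual, there is no floor function. A randomized algorithm must be correct with probability at least $2/3$ on every input. Time bounds are worst-case; an expected bound can be converted by truncation and repetition. Throughout, $n$ is sufficiently large and events of probability zero are ignored.

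A {\em planted instance} is generated as follows, with all choices independent and uniform. Choose lines $\ell_j(x)=a_jx+b_j$ with $a_j,b_j\in[0,1]$, for $1\le j\le n$. Choose points $p_1,\ldots,p_n$ in $[0,1]\times[0,2]$. Finally, choose indices $i^*$ and $j^*$, and move $p_{i^*}$ vertically onto $\ell_{j^*}$. The task is to find $(i^*,j^*)$, given the points and the lines.

\begin{hypothesis}
There is no $\delta>0$ for which a real RAM algorithm finds $(i^*,j^*)$ in $O(n^{4/3-\delta})$ time with probability at least $0.99$, over the instance and the random choices of the algorithm.
\end{hypothesis}

As some evidence, we note that bucketing cannot refute the hypothesis. Suppose that an algorithm fixes buckets $A_t\times B_t$ in advance, where $A_t$ is a set of points of probability $\alpha_t$ and $B_t$ is a set of lines of probability $\beta_t$. It visits each bucket and tests all input pairs in it. The planar Radon transform is bounded from $L^{3/2}$ to $L^3$~\cite{OS}. By H\"older's inequality, bucket $t$ thus contains the planted pair with probability $O((\alpha_t\beta_t)^{2/3})$. Its expected cost is $\Omega(1+n^2\alpha_t\beta_t)=\Omega(n^{4/3}(\alpha_t\beta_t)^{2/3})$. Hence constant success probability costs $\Omega(n^{4/3})$. This remark is not used later.

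We will need the fact that an integer polynomial is rarely very small.

\begin{lemma}
\label{lem:small}
Let $h$ be a nonzero polynomial in $m$ variables with integer coefficients and total degree at most $D$, and let $0<\rho<1$. If $z$ is uniform in $[0,1]^m$, then $\Pr[\,|h(z)|<\rho^D\,]\le 2D\rho$.
\end{lemma}
\begin{proof}
We use induction on $m$. If $m=0$, then $|h|\ge1$. Otherwise, let $d$ be the degree of $h$ in $z_m$, and let $h_0$ be the coefficient of $z_m^d$. Since $h_0$ has total degree at most $D-d$, we have $|h_0|\ge\rho^{D-d}$ except with probability $2(D-d)\rho$. Fix $z_1,\ldots,z_{m-1}$ for which this holds. Then $h=h_0\prod_{i=1}^d(z_m-r_i)$ for some complex numbers $r_i$. Each of the $d$ factors has absolute value below $\rho$ with probability at most $2\rho$, and the lemma follows.
\end{proof}

\section{Reducing from an empty-strip problem}
\label{sec:strip}

An instance of the {\em empty-strip problem} consists of
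\begin{itemize}
\item $n$ lines $\ell_j(x)=a_jx+b_j$ with $a_j,b_j\in[0,1]$ and distinct slopes,
\item a number $\eta\in(0,1/4]$, and
\item a set $Q$ of at most $2n$ points in $[0,1]\times[0,3]$.
\end{itemize}
The question is whether one of the strips $S_j=\{(x,y): |y-\ell_j(x)|<\eta\}$ contains no point of $Q$. In this section, we reduce this problem to half-plane coverage.

\subsection{Defining the coverage instance}

\paragraph{Defining $P$: the points.}
Let $\gamma$ be the smallest difference between two slopes, and let $M=2/\gamma\ge2$. If $a_i<a_j$, then
\begin{equation}
\label{eq:gap}
\ell_j(M)-\ell_i(M)\ge1\qquad\text{and}\qquad \ell_i(-M)-\ell_j(-M)\ge1.
\end{equation}
For each $j$ and each $x\in\{-M,M\}$, we call the two points $(x,\ell_j(x)\pm1/2)$ {\em guards}. By~\eqref{eq:gap}, each guard has vertical distance at least $1/2$ from all the lines, and so it lies in no strip. The set $P$ consists of $Q$ and the guards.

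\paragraph{Defining $H$: the half-planes.}
For each $j$, the set $H$ contains the two half-planes
\[
h_j^-=\{(x,y):y\le\ell_j(x)-\eta\}\qquad\text{and}\qquad h_j^+=\{(x,y):y\ge\ell_j(x)+\eta\},
\]
whose union is the complement of $S_j$. It also contains $h_0=\{(x,y):y\le4x+4\}$. Note that $h_0$ contains $Q$. It contains no guard on the line $x=-M$, because such a guard has height at least $-M-1/2>4-4M$.

\subsection{Correctness of the reduction}

\begin{lemma}
\label{lem:cover}
A smallest cover of $P$ by $H$ has size two if some strip contains no point of $Q$, and size three otherwise.
\end{lemma}
\begin{proof}
The set $\{h_0,h_1^-,h_1^+\}$ is always a cover. Consider a cover of size at most two. The highest guard on $x=-M$ lies neither in $h_0$ nor in any $h_j^-$. The lowest guard there lies neither in $h_0$ nor in any $h_j^+$. Hence the cover is $\{h_i^-,h_j^+\}$ for some $i$ and $j$.

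Suppose $i\ne j$. By~\eqref{eq:gap}, we have $\ell_j(x)\ge\ell_i(x)+1$ for some $x\in\{-M,M\}$. The guard $(x,\ell_i(x)+1/2)$ is then uncovered, a contradiction. Therefore $i=j$. Finally, as no guard lies in a strip, $\{h_j^-,h_j^+\}$ is a cover if and only if $S_j\cap Q=\emptyset$.
\end{proof}

\begin{corollary}
\label{cor:strip}
Let $c>1$. Suppose that an $O(n^c)$ time algorithm distinguishes coverage instances with optimum two from those with optimum three. Then the empty-strip problem has an $O(n^c)$ time algorithm $\calA$ with the following properties.
\begin{enumerate}
\item On every input, $\calA$ errs with probability at most $1/20$.
\item The only arithmetic operations of $\calA$ on real numbers are $+,-,\times$, and it branches on real numbers only by testing their signs.
\end{enumerate}
\end{corollary}
\begin{proof}
The instance $(P,H)$ has size $O(n)$ and is built in $O(n\log n)$ time by sorting the slopes. We run the given algorithm a constant number of times, take the majority answer, and apply Lemma~\ref{lem:cover}. To remove divisions, we store each real number as a numerator and a denominator. Every arithmetic operation or comparison then becomes $O(1)$ operations of the permitted kinds.
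\end{proof}

\section{Algorithm for the planted problem}
\label{sec:algo}

We now use the algorithm $\calA$ of Corollary~\ref{cor:strip} to find the planted incidence. Let $T=O(n^c)$ be an integer with $T\ge n$ that bounds the number of steps of $\calA$. Define
\[
W=2^{T2^T},\qquad \theta=2^{-4^T},\qquad \eta=\theta^2 .
\]
The number $W$ appears only in the analysis, and $\theta$ is obtained from $1/2$ by $2T$ squarings. As $2^T\ge10T$, we have $\theta\le W^{-10}$ and $\eta\le W^{-20}$.

The algorithm performs a constant number of independent {\em rounds}. Below we describe a round, then study the polynomials that it evaluates, and finally bound the probability of success.

\subsection{Defining a round}

\begin{enumerate}
\item For each $j$, draw $x$ uniformly from $[0,1]$ and create the {\em decoy} $(x,\ell_j(x))$.

\item List the $n$ input points and the $n$ decoys in uniformly random order. For $1\le k\le 2n$, draw $\sigma_k$ uniformly from $[0,1]$ and raise the point at position $k$ by $\eta\sigma_k$. Let $Q$ be the resulting list.

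\item Run $\calA$ on the lines, $\eta$, and $Q$. Record its random numbers, its arithmetic operations on real numbers, and every value whose sign it tests. Ignore its answer.

\item For each bit position $t\in\{0,\ldots,\lfloor\log_2n\rfloor\}$, do the following. Starting from $Q$, raise by a further $2\eta$ every input point $p_i$ such that bit $t$ of $i$ is $1$. Repeat the recorded operations on this new input, with the same random numbers and without branching. {\em Mark} $t$ if some tested value $u$ changes to a value $u'$ with $|u'-u|>\theta|u|$.

\item Let $i$ be the integer whose $1$-bits are the marked positions. If $1\le i\le n$, test $p_i$ against all lines and report any incidence found.
\end{enumerate}

A round takes $O(T\log n)$ time. We say that it {\em succeeds} if it reports $(i^*,j^*)$.

\subsection{The test polynomials}

For a position $k$, let $\pi(k)=j$ if its point was placed on $\ell_j$, either as a decoy or as the planted point. Otherwise, let $\pi(k)=0$ and call $k$ {\em free}. Exactly two positions satisfy $\pi(k)=j^*$; we call them the {\em twins}.

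Condition on $\pi$. The $k$-th point of $Q$ is $(x_k,y_k)$, where
\begin{equation}
\label{eq:subst}
y_k=\begin{cases}
2v_k+\eta\sigma_k & \text{if $k$ is free,}\\
a_{\pi(k)}x_k+b_{\pi(k)}+\eta\sigma_k & \text{otherwise.}
\end{cases}
\end{equation}
Let $z$ be the vector of all $a_j,b_j,x_k,v_k,\sigma_k$, together with $T$ numbers that serve as the random draws of $\calA$. The entries of $z$ are independent and uniform in $[0,1]$. For a set $K$ of positions, let $z^K$ be obtained from $z$ by adding $2$ to $\sigma_k$ for each $k\in K$. This corresponds to raising those points by $2\eta$.

Unroll $\calA$ into a ternary tree of depth at most $T$ that branches at the sign tests. The tree has fewer than $3^T$ tests. The integer registers at a node are determined by the path to it. Hence, by~\eqref{eq:subst}, each test asks for the sign of a polynomial $g(z,\eta)$ with integer coefficients, where for the moment we treat $\eta$ as a variable. If $g$ is not the zero polynomial, it can be written uniquely as
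\[
g(z,\eta)=\eta^{e}\bigl(\bar g(z)+\eta\, r(z,\eta)\bigr),
\]
where $e\ge0$, $\bar g$ and $r$ are integer polynomials, and $\bar g\ne0$. We call $\bar g$ the {\em leading form} of $g$.

\begin{lemma}
\label{lem:form}
Let $g$ be a nonzero test polynomial.
\begin{enumerate}
\item The total degree of $g$ is at most $2^{T+1}$.
\item If all entries of $z$ lie in $[0,3]$ and $0<\eta\le1$, then $|g/\eta^e|\le W$ and $|g/\eta^e-\bar g|\le\eta W$.
\item If $k$ is free, then $\bar g$ does not involve $\sigma_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inputs of $\calA$ have degree at most two, and each operation at most doubles the largest degree. This proves the first statement.

For a polynomial $h$, let $\|h\|$ be the value obtained by replacing each coefficient by its absolute value and each variable, including $\eta$, by $3$. Then $\|h\pm h'\|\le\|h\|+\|h'\|$ and $\|hh'\|\le\|h\|\,\|h'\|$. Each input or random number has norm at most $21$. Each integer used by $\calA$ has absolute value $n^{O(1)}\le2^T$. An operation at most squares a common upper bound on the norms, so $\|g\|\le(2^T)^{2^T}=W$. Since $|g/\eta^e|$ and $|r|$ are both at most $\|g\|$ on the stated domain, the second statement follows.

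If $k$ is free, then $g$ depends on $v_k$ and $\sigma_k$ only through $2v_k+\eta\sigma_k$. Thus
\[
2\,\frac{\partial g}{\partial\sigma_k}=\eta\,\frac{\partial g}{\partial v_k}.
\]
The right side is divisible by $\eta^{e+1}$. Comparing the coefficients of $\eta^e$ gives $\partial\bar g/\partial\sigma_k=0$.
\end{proof}

From now on, $\eta$ again has the value $\theta^2$. We call a round {\em regular} if the following three conditions hold.
\begin{enumerate}
\item[(R1)] $|\bar g(z)|\ge W^{-8}$ for every nonzero test polynomial $g$ of the tree.
\item[(R2)] $|\bar g(z^{\{k\}})-\bar g(z)|\ge W^{-8}$ for every such $g$ and every twin $k$ such that $\bar g$ involves $\sigma_k$.
\item[(R3)] The strip $S_{j^*}$ contains no point of $Q$ other than the twins.
\end{enumerate}

\begin{lemma}
\label{lem:regular}
A round is regular with probability $1-o(1)$, over the planted instance and the choices made in the round.
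\end{lemma}
\begin{proof}
Fix $\pi$. A nonconstant real polynomial in one variable is not periodic. So if $\bar g$ involves $\sigma_k$, then $\bar g(z^{\{k\}})-\bar g(z)$ is a nonzero polynomial in $z$. Conditions (R1) and (R2) therefore concern at most $3\cdot3^T$ fixed nonzero integer polynomials of degree at most $D=2^{T+1}$. Apply Lemma~\ref{lem:small} with $\rho=16^{-T}$, for which $\rho^D=W^{-8}$. The probability that (R1) or (R2) fails is at most $3\cdot3^T\cdot2D\rho=12\,(3/8)^T$.

Next let $k$ be a position that is not a twin. Fix all entries of $z$ except $v_k$ if $k$ is free, or except $b_{\pi(k)}$ otherwise. By~\eqref{eq:subst}, the $k$-th point lies in $S_{j^*}$ with probability at most $2\eta$. Hence (R3) fails with probability at most $4n\eta$.
\end{proof}

\subsection{Correctness}

We call a twin $k$ {\em active} if some test {\em executed} in Step~3 has a nonzero polynomial whose leading form involves $\sigma_k$. We first show that an active planted point is found, and then that $\calA$ cannot avoid making a twin active.

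\begin{lemma}
\label{lem:found}
If a round is regular and the position $k^*$ of the planted point is active, then the round succeeds.
\end{lemma}
\begin{proof}
Fix a bit position $t$, and let $K$ be the set of positions raised for $t$ in Step~4. All positions in $K\setminus\{k^*\}$ are free, and $k^*\in K$ exactly when bit $t$ of $i^*$ is $1$. It suffices to show that $t$ is marked if and only if $k^*\in K$.

Consider an executed test $g$, with $u=g(z,\eta)$ and $u'=g(z^K,\eta)$. If $g$ is the zero polynomial, it causes no mark. Otherwise, Lemma~\ref{lem:form}(2) and (R1) give
\begin{equation}
\label{eq:size}
\tfrac12W^{-8}\le W^{-8}-\eta W\le|u|/\eta^e\le W .
\end{equation}
There are two cases.

\begin{enumerate}
\item Suppose $k^*\notin K$. By Lemma~\ref{lem:form}(3), we have $\bar g(z^K)=\bar g(z)$, and so $|u'-u|/\eta^e\le2\eta W$. Together with~\eqref{eq:size}, this gives $|u'-u|/|u|\le4\theta^2W^9<\theta$. Hence no test marks $t$.

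\item Suppose $k^*\in K$. Choose an executed test $g$ whose leading form involves $\sigma_{k^*}$. By Lemma~\ref{lem:form}(3), we have $\bar g(z^K)=\bar g(z^{\{k^*\}})$. Condition (R2) then gives $|u'-u|/\eta^e\ge W^{-8}-2\eta W\ge\frac12W^{-8}$. Together with~\eqref{eq:size}, this gives $|u'-u|/|u|\ge\frac12W^{-9}>\theta$. Hence $t$ is marked.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lem:active}
Let $K^*$ be the set of the two twins. If a round is regular and $\calA$ answers correctly on both $z$ and $z^{K^*}$, then at least one twin is active.
\end{lemma}
\begin{proof}
At $z$, every strip contains its decoy. At $z^{K^*}$, both twins lie at least $2\eta$ above $\ell_{j^*}$, so $S_{j^*}$ is empty by (R3). Both inputs are valid empty-strip instances, as all heights are at most $2+3\eta\le3$. The two answers of $\calA$ therefore differ.

Suppose that neither twin is active, and let $g$ be a test executed on $z$. If $g$ is the zero polynomial, it has the same sign at both inputs. Otherwise $\bar g(z^{K^*})=\bar g(z)$, and by (R1) this number has absolute value at least $W^{-8}>\eta W$. By Lemma~\ref{lem:form}(2), both $g(z,\eta)$ and $g(z^{K^*},\eta)$ have the sign of $\bar g(z)$. Thus $\calA$ follows the same path on the two inputs and gives the same answer, a contradiction.
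\end{proof}

It remains to use the symmetry between the twins. The algorithm $\calA$ may have a preference between them; for instance, it may always favor the left one. The next proof shows that only a small fraction of the locations on a line can lose to almost all others.

\begin{lemma}
\label{lem:success}
With probability at least $0.99$, one of $10^6$ independent rounds succeeds.
\end{lemma}
\begin{proof}
Let $F$ consist of the lines, the indices $i^*$ and $j^*$, and the $n-1$ input points that were not moved. Let $x$ be the abscissa of the planted point and $x'$ that of the decoy on $\ell_{j^*}$. Given $F$, these are independent and uniform in $[0,1]$.

Let $f_F(x,x')$ be the probability, given $F,x,x'$, that a round is regular and the planted point is active. Because of the random order in Step~2, the conditional distribution of $(\pi,z)$ does not change when $x$ and $x'$ are exchanged. Regularity and the set of active positions depend only on $(\pi,z)$. Hence $f_F(x',x)$ is the probability, given $F,x,x'$, that the round is regular and the {\em decoy} is active.

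The random draws of $\calA$ are independent of its input, so $\calA$ errs on $z$ or on $z^{K^*}$ with conditional probability at most $1/10$. Let $\nu_F(x,x')$ be the conditional probability that the round is not regular. By Lemma~\ref{lem:active},
\begin{equation}
\label{eq:sym}
f_F(x,x')+f_F(x',x)\ge\tfrac9{10}-\nu_F(x,x').
\end{equation}

Let $\varepsilon=10^{-5}$. Let $B_F$ be the set of all $x$ with $\int_0^1f_F(x,x')\,dx'<\varepsilon$, and let $|B_F|$ denote its measure. Integrating~\eqref{eq:sym} over $B_F\times B_F$ yields
\[
\tfrac9{10}|B_F|^2\le2\varepsilon+\int_0^1\!\!\int_0^1\nu_F(x,x')\,dx\,dx' .
\]
By Lemma~\ref{lem:regular}, the last term has expectation $o(1)$ over $F$. Hence $\mathbb{E}\,|B_F|^2\le3\varepsilon$ for large $n$, and
\[
\Pr[x\in B_F]=\mathbb{E}\,|B_F|\le\sqrt{3\varepsilon}<0.006 .
\]
The pair $(F,x)$ determines the planted instance. If $x\notin B_F$, then by Lemma~\ref{lem:found} each round succeeds with probability at least $\varepsilon$, independently of the others. All rounds then fail with probability at most $(1-\varepsilon)^{10^6}<e^{-10}$. The total probability of failure is below $0.01$.
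\end{proof}

An algorithm with approximation ratio below $3/2$ returns a cover of size two whenever the optimum is two, so Corollary~\ref{cor:strip} applies to it. We have thus proved our main result.

\begin{theorem}
\label{theo:main}
Let $c>1$. Suppose that a randomized real RAM algorithm solves half-plane coverage for at most $n$ points and $n$ half-planes in $O(n^c)$ time, either exactly or with an approximation ratio below $3/2$. Then the planted Hopcroft problem can be solved with probability at least $0.99$ in $O(n^c\log n)$ time. In particular, under the planted Hopcroft hypothesis, no such algorithm runs in $O(n^{4/3-\delta})$ time for any $\delta>0$.
\end{theorem}

\section{An unconditional bound for pseudo-half-planes}
\label{sec:pseudo}

By {\em pseudo-lines} we mean graphs of continuous functions on $\mathbb{R}$ such that any two are disjoint or meet in a single point, where they cross. A {\em pseudo-half-plane} is the closed region above or below such a curve. Following common practice (see, e.g.,~\cite{AS}), an algorithm accesses the curves through primitive queries. One query returns either the height of a curve at a given abscissa or the intersection of two curves. The points are given explicitly, and all other computation is free.

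\paragraph{Defining the curves.}
We start from Elekes's configuration~\cite{El}. Let $n=k^3$, and take the $n$ lines $y=ax+b$ with integers $1\le a\le k$ and $1\le b\le k^2$. Each contains exactly $k$ points of the grid $\{1,\ldots,k\}\times\{1,\ldots,2k^2\}$. Let $Q$ consist of the grid points that lie on some line, so $|Q|\le2n$. After a generic projective transformation, the lines are nonvertical and have distinct slopes. After a further affine map, all slopes, intercepts, and abscissae of $Q$ lie in $[0,1]$. Call the lines $\ell_1,\ldots,\ell_n$, and define $\gamma$, $M$, the guards, and $h_0$ as in Section~\ref{sec:strip}.

Choose $w\in(0,1/4)$ so that distinct abscissae of $Q$ differ by more than $4w$. Choose $\eta>0$ so that $6\eta<\gamma w$ and every point of $Q$ has vertical distance more than $3\eta$ from every line that misses it. For each $j$ and each $q\in Q\cap\ell_j$, introduce a bit $\beta_{j,q}$. With $x(q)$ denoting the abscissa of $q$, define
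\[
f_j(x)=\ell_j(x)+2\eta\sum_{q\in Q\cap\ell_j}\beta_{j,q}\max\Bigl\{0,\;1-\frac{|x-x(q)|}{w}\Bigr\}.
\]
That is, $f_j$ makes a small bump over $q$ when $\beta_{j,q}=1$. We define $S_j$, $h_j^-$, and $h_j^+$ as before, with $f_j$ in place of $\ell_j$.

\begin{lemma}
\label{lem:pseudo}
\begin{enumerate}
\item The boundaries of $h_0$ and of all $h_j^-$ and $h_j^+$ are pseudo-lines.
\item A smallest cover has size two if there is a $j$ such that all bits $\beta_{j,q}$ are $1$, and size three otherwise.
\item Each query can be answered by reading at most two bits.
\end{enumerate}
\end{lemma}
\begin{proof}
The slope of $f_j$ differs from $a_j$ by at most $2\eta/w<\gamma/3$. So the difference of two boundary functions is strictly monotone and takes all real values, unless they bound the same strip, in which case it is a nonzero constant. This proves the first statement.

The functions $f_j$ and $\ell_j$ agree at $x=\pm M$, so the proof of Lemma~\ref{lem:cover} still applies. A point $q\in Q$ lies in $S_j$ exactly when $q\in\ell_j$ and $\beta_{j,q}=0$. This proves the second statement.

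The bumps of a curve have disjoint supports, so an evaluation depends on at most one bit. Each boundary stays within vertical distance $3\eta$ of its underlying line. Hence the abscissa at which two boundaries cross is within $6\eta/\gamma<w$ of that at which their lines cross. This interval meets the support of at most one bump of each curve, which proves the third statement.
\end{proof}

\begin{theorem}
\label{theo:pseudo}
Every randomized algorithm that computes, with probability at least $2/3$, the size of a smallest cover of $n$ points by $n$ pseudo-half-planes makes $\Omega(n^{4/3})$ queries in expectation on some input.
\end{theorem}
\begin{proof}
The instances above have size $O(n)$. Arrange their bits in $n$ rows of length $k$, one row for each line. In each row independently, set one uniformly random bit to $0$ and the others to $1$. The optimum is then three.

Changing the zero in row $j$ to $1$ makes the optimum two. The algorithm is correct on both inputs with probability at least $2/3$, so it reads this bit with probability at least $1/3$. Now fix the other rows and the random choices of the algorithm. Until the zero is found, the order in which row $j$ is read is determined. Hence the zero is among the first $\lfloor k/6\rfloor$ distinct bits read in that row with probability at most $1/6$.

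It follows that, with probability at least $1/6$, more than $k/6$ bits of row $j$ are read. In expectation, at least $nk/36$ bits are read in total. By Lemma~\ref{lem:pseudo}(3), this requires at least $nk/72=n^{4/3}/72$ queries.
\end{proof}

Two questions remain. Can the bound of Theorem~\ref{theo:main} be based on the worst-case hardness of Hopcroft's problem? And does it hold on the word RAM, for coordinates of $O(\log n)$ bits?

\end{document}
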